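\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\pf}{\noindent\emph{Proof}\par}
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{One conservation law of high order \\ implies infinitely many}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent \textbf{\Large{Introduction}}

\medskip
\noindent A scalar evolution equation of even order $n$ has no conservation law of order greater than $n/2$, see [PS]. The \emph{KdV} hierarchy shows that no bound exists when $n$ is odd. One would like to know whether integrable hierarchies are the only reason for this, and how many conservation laws must be found before infinitely many are guaranteed.

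For a class of third order equations, Wang [W] conjectured that two conservation laws of distinct positive weights are enough. He also conjectured that a nonlinearizable equation with laws of weights $-1,1,3$ has exactly one law of each weight $5,7,9,\dots$. (A law of order $m$ has weight $2m-1$.) In arbitrary order, two laws of high order are known to imply finitely many of the canonical integrability conditions [MSS], and one law of order $n+1$ makes an equation of order $n\geq7$ quasilinear [Bi]. For Hamiltonian wave systems, Zakharov and Schulman [ZS] derive infinitely many invariants from one additional invariant, but these are series in the Fourier amplitudes and need not have local densities. The corresponding question for symmetries is the conjecture of Fokas, proved by Sanders and Wang [SW] for homogeneous polynomial equations of positive weight.

We consider the equations
\begin{equation}\label{eq}
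u_t=K(u_0,u_1,\dots,u_n),\qquad K(0)=0,\qquad \frac{\partial K}{\partial u_n}(0)\ne0,
\end{equation}
where $n\geq2$, $u_i=\partial_x^iu$, and $K$ is analytic at the origin. Conserved densities and symmetries are also analytic at the origin and independent of $x$ and $t$. The equation need not be quasilinear, polynomial, homogeneous or Hamiltonian. Our main result is the following.

\medskip
\emph{If \eqref{eq} has a single conservation law of order at least $13n$, then it has conservation laws and symmetries of arbitrarily high order.}
\medskip

\noindent The orders are then determined (Theorem 3). There is exactly one law of every large order, or exactly one of every large order in two residue classes modulo 3. For $n=3$ this gives the sequence of weights predicted in [W]. The threshold has the correct order of growth, since a law of order $n$ is not sufficient for any odd $n$. We do not determine the best constant, and we do not treat equations that depend on $x$ or $t$, or that have no constant solution as in \eqref{eq}.

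As in [ZS], the aim is to show that resonant wave interactions vanish. Without a Hamiltonian structure, a resonance of $k$ waves has $k$ different amplitudes, and one conservation law gives only one linear relation among them. The coefficients of this relation are, to leading order, high powers of the frequencies. We show that the amplitudes have small degree along suitable plane curves, uniformly in $k$, so that an inequality of Mason type forces each of them to vanish.

Section 1 contains the symbolic calculus and two lemmas on plane curves. In section 2 we derive the integrability conditions for three and four waves. In section 3 the conservation law is used to construct a symmetry. The new conservation laws are constructed and counted in section 4, and section 5 gives examples.

\section{Symbols and resonances}

\subsection{Symbols}

Let $\A$ be the ring of complex formal power series, each in finitely many of the $u_i$. The order of an element is the largest $i$ for which $u_i$ occurs in it. We work in $\A$, and allow $K$ itself to be formal, until convergence is proved in section 4.2. Equations, symmetries and densities are always taken to vanish at the origin. Put
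\[
D=\sum u_{i+1}\frac{\partial}{\partial u_i},\qquad
\partial_Q=\sum (D^iQ)\frac{\partial}{\partial u_i},\qquad
F_*=\sum\frac{\partial F}{\partial u_i}D^i ,
\]
and $[K,Q]=\partial_KQ-\partial_QK$, so that $[\partial_K,\partial_Q]=\partial_{[K,Q]}$. A \emph{symmetry} is a solution of $[K,Q]=0$.

\begin{definition}
A conservation law is the class modulo $D\A$ of a density $\rho$ with $\partial_K\rho\in D\A$. Its characteristic is $\gamma=\delta\rho/\delta u$, and its order is half the order of $\gamma$.
\end{definition}
This is the least order of a density in the class [PS]. For any $\rho$ one has
\begin{equation}\label{adj}
\frac{\delta}{\delta u}\,\partial_K\rho=\partial_K\gamma+K_*^\dagger\gamma .
\end{equation}

We use the symbolic method of Gel'fand and Dikii, as in [SW], [MNW]. The $k$th \emph{symbol} of $F\in\A$ is the symmetric polynomial
\[
F[\xi_1,\dots,\xi_k]=\sum\frac{\partial^kF}{\partial u_{i_1}\cdots\partial u_{i_k}}(0)\,\xi_1^{i_1}\cdots\xi_k^{i_k}.
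\]
Thus $F$ has order at most $l$ iff all its symbols have degree at most $l$ in each variable. The operator $D$ multiplies a symbol by $\sum\xi_i$. Hence a density belongs to $D\A$ iff its symbols vanish on the hyperplanes
\[
\Pi_k=\{\,\xi_1+\dots+\xi_k=0\,\}.
\]
Moreover $\gamma[\xi_1,\dots,\xi_k]=\rho[\xi_1,\dots,\xi_k,-\sum\xi_i]$, and
\begin{equation}\label{chain}
(\partial_QF)[\xi_1,\dots,\xi_k]=\sum_{\emptyset\ne B\subset\{1,\dots,k\}}Q[\xi_B]\;F\Big[\sum_{i\in B}\xi_i,\ \xi_{B^c}\Big].
\end{equation}

Let $\omega(\xi)=K[\xi]$. It has degree $n$, and we rescale $t$ to make it monic. Define
\[
G(\xi_1,\dots,\xi_k)=\sum\omega(\xi_i)-\omega\Big(\sum\xi_i\Big),\qquad
e_k=\sum\omega(\xi_i)\Big|_{\Pi_k}.
\]
Then $G\ne0$ for $k\geq2$ and $e_k\ne0$ for $k\geq3$. When $\omega$ is odd, $G$ is $e_{k+1}$ written in the first $k$ coordinates.

We write $F=O(k)$ if the $j$th symbol of $F$ is zero for all $j<k$, and $F\equiv O(k)$ if it is zero on $\Pi_j$ for all $j<k$. By \eqref{chain},
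\begin{equation}\label{lead}
\begin{array}{l}
U=O(k)\ \Rightarrow\ [K,U]=O(k),\ \mbox{with $k$th symbol } G\cdot U[\xi],\\[2pt]
R\equiv O(k)\ \Rightarrow\ \partial_KR\equiv O(k),\ \mbox{with symbol } e_k\cdot R[\xi]\mbox{ on }\Pi_k .
\end{array}
\end{equation}
In particular, $R\equiv O(3)$ and $\partial_KR\equiv O(k)$ together imply $R\equiv O(k)$.

\subsection{Two lemmas on plane curves}

The homogeneous part of highest degree of a polynomial $P$ is denoted by $P^\circ$. In the next lemma, part 1 is a known property of the Cauchy--Mirimanoff polynomials, see [KH], and the irreducibility statements go back to Beukers [Be]. We include the proofs, which are short.

\begin{lemma}
Suppose $\omega$ is odd.

$1.$ $e_3$ is divisible by $\xi_1\xi_2\xi_3$. At a zero of $e_3^\circ$, the two largest of the $|\xi_i|$ are equal. The two factors of $\xi_1^2+\xi_1\xi_2+\xi_2^2$ have multiplicity $\nu=0,1,2$ in $e_3^\circ$ for $n\equiv0,2,1 \pmod 3$ respectively. All other linear factors of $e_3^\circ$ are simple.

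$2.$ $e_4=(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)E$. If $n\geq5$, then $E^\circ$ defines a smooth projective plane curve of degree $n-3$, so $E$ is irreducible. In all cases $e_4$ is squarefree.

$3.$ For $k\geq5$, write a point of $\Pi_k$ as $(\xi_0,\xi_1,\xi_2,y)$. For general fixed $y$, the polynomial $e_k^\circ$ defines a reduced irreducible plane curve $C_y$ of degree $n$. It is smooth in the affine part and at its points at infinity with $\xi_0\xi_1\xi_2=0$. The polynomials $e_k^\circ$ and $e_k$ are irreducible.
\end{lemma}

\pf
1. Divisibility is clear. At $(1,z,-1-z)$ we have $-e_3^\circ=(1+z)^n-1-z^n$, which vanishes to order at least $\nu$ at the primitive cube roots of unity. For $z=e^{2i\theta}$ it equals
\[
e^{in\theta}\big((2\cos\theta)^n-2\cos n\theta\big).
\]
The bracket alternates in sign at the points $j\pi/n$ of $[\pi/3,2\pi/3]$. This gives $(n-2\nu)/3$ distinct zeros with $|\xi_1|=|\xi_2|>|\xi_3|$. Permuting the coordinates, we have accounted for all $n$ projective zeros.

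2. The factorization is clear. At a singular point of $e_4^\circ=0$, the $\xi_i^{n-1}$ are all equal. Four complex numbers of equal modulus and sum zero form two opposite pairs, so the point lies on one of the three lines. The Hessian there is a nonzero multiple of $\sum d\xi_i^2/\xi_i$, which does not vanish on $\Pi_4$. So the point has multiplicity two on $e_4^\circ=0$, and cannot be singular on $E^\circ=0$.

3. After scaling, $C_y$ is the level set of $F=\xi_0^n+\xi_1^n+\xi_2^n$ in the plane $\xi_0+\xi_1+\xi_2=1$, at the level $\sum y_i^n/(\sum y_i)^n$. This level is not constant in $y$. Since $F^\circ=e_3^\circ$ has the simple factors $\xi_i$, $F$ is not a polynomial of degree $>1$ in another polynomial. By Bertini's theorems its general level set is smooth and irreducible. The same simple factors give smoothness at the stated points at infinity. Finally, the degree of $e_k^\circ$ in $(\xi_1,\xi_2)$ equals its total degree, so a factorization of $e_k^\circ$ would decompose $C_y$.
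\done

The second lemma is proved by the Wronskian argument familiar from Mason's inequality and its generalizations [BM].

\begin{lemma}
Let $C$ be an irreducible projective plane curve of degree $\delta\geq2$. Let $\ell_1,\dots,\ell_4$ be linear forms, any three independent, such that no point $\ell_i=\ell_j=0$ is a singular point of $C$. Suppose $N_1,\dots,N_4$ are forms of degree $d$, and
\[
\sum\ell_i^MN_i=0\ \mbox{ on }C,\qquad M>3(d+\delta)+2 .
\]
Then every $N_i$ vanishes on $C$.
\end{lemma}

\pf
Suppose not. Among those $f_i=\ell_i^MN_i$ that are nonzero on $C$, choose a minimal linearly dependent family, say $f_1,\dots,f_r$. If $r=2$, then $(\ell_1/\ell_2)^M$ is a multiple of $N_2/N_1$. Comparing the degrees of these functions gives $M(\delta-1)\leq d\delta$, a contradiction.

Let $r=3$ or $4$. Let $F$ be the equation of $C$, let $\ell\neq 0$ be a linear form, and put $Xf=\det(\nabla F,\nabla\ell,\nabla f)$. This derivation raises degrees by $\delta-2$, and in the chart $\ell=1$ it is a nonzero vector field tangent to $C$. For each $i_0\leq r$, the Wronskian
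\[
W=\det\,(X^jf_i)_{\,0\leq j\leq r-2,\ i\ne i_0}
\]
is therefore nonzero on $C$. Up to a constant factor, its restriction to $C$ does not depend on $i_0$. It is divisible by $\prod_{i\ne i_0}\ell_i^{M-r+2}$. At each point of $C$ some $\ell_{i_0}$ is nonzero, so on the normalization of $C$ the divisor of $W$ is at least that of $(\ell_1\cdots\ell_r)^{M-r+2}$. Hence
\[
r(M-r+2)\leq(r-1)(M+d)+\binom{r-1}{2}(\delta-2).
\]
This gives $M\leq3(d+\delta)+2$.
\done

\section{Integrability conditions}

For a density $\rho$ we put
\[
\mu=\rho[0],\qquad h(\xi)=\rho[\xi,-\xi]=\gamma[\xi].
\]
The polynomial $h$ is even.

\begin{proposition}
If $\rho$ is a conservation law of order $m$ and $2m>n+1$, then $n$ is odd and $\deg h=2m$.
\end{proposition}

\pf
Put $M=2m$, $\gamma_*=SD^M+\cdots$, and $K_*=AD^n+BD^{n-1}+\cdots$. Linearizing \eqref{adj}, we find that
\[
\partial_K(\gamma_*)+\gamma_*K_*+K_*^\dagger\gamma_*
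\]
is an operator of order at most $2n<M+n-1$. The coefficient of $D^{M+n}$ shows that $n$ is odd. The next coefficient gives
\[
nA\,DS=\big(2B+(M-n)DA\big)S .
\]
If the lowest terms of $S$ had degree $k\geq1$, their symbol would be annihilated by $n\sum\xi_i-2B(0)$, which is impossible. Thus $S(0)\ne0$.
\done

\emph{From now on we assume that $K$ has a conservation law $\rho$ of order at least $13n$, and we put $M=\deg h\geq26n$.} Define
\[
f(\xi)=K[0,\xi],\qquad q(\xi)=K[\xi,-\xi],\qquad v(\xi)=\omega'(\xi)-\omega'(0).
\]
On $\Pi_2$, conservation reads $(\omega(\xi)+\omega(-\xi))h+\mu q=0$. Since $\deg q\leq2n<M$, it follows that $\omega$ is odd and $\mu q=0$. On $\Pi_3$ and $\Pi_4$ it reads
\begin{gather}
e_3\,\rho[\xi_1,\xi_2,\xi_3]+\sum_i h(\xi_i)K[\xi_j,\xi_k]+\mu K[\xi_1,\xi_2,\xi_3]=0,\label{three}\\
e_4\,\rho[\xi_1,\dots,\xi_4]+\Omega=0,\notag
\end{gather}
where the indices that are not summed are the complementary ones, and
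\[
\Omega=\sum_{i<j}K[\xi_i,\xi_j]\,\rho[\xi_i+\xi_j,\xi_k,\xi_l]+\sum_lh(\xi_l)K[\xi_i,\xi_j,\xi_k]+\mu K[\xi_1,\dots,\xi_4].
\]
At $(\xi,-\xi,0)$, equation \eqref{three} becomes
\[
h(\xi)\big(f(\xi)+f(-\xi)\big)+h(0)q(\xi)+\mu K[\xi,-\xi,0]=0 .
\]
Comparing degrees again, we obtain
\begin{equation}\label{first}
\omega\mbox{ and }f\mbox{ are odd};\qquad \mbox{if }q\ne0,\mbox{ then }\mu=h(0)=0 .
\end{equation}

The remaining conditions concern the following rational functions, which depend only on $K$.
\begin{align*}
T(a,b)&=K[a,b]/G(a,b),\\
J(a,b,c)&=K[a,b,c]+J_{ab}+J_{ac}+J_{bc},\qquad J_{ab}=K[a+b,c]\,T(a,b),\\
\beta(\eta,\zeta)&=K[\eta,-\eta,\zeta]+K[\zeta+\eta,-\eta]\,T(\eta,\zeta)+K[\zeta-\eta,\eta]\,T(-\eta,\zeta),\\
\alpha(\eta,\zeta)&=\beta(\eta,\zeta)+\beta(\eta,-\zeta).
\end{align*}
We identify $(a,b,c)$ with $(a,b,c,-a-b-c)\in\Pi_4$. Note that
\begin{equation}\label{soft}
G(\epsilon,\xi)=-\epsilon v(\xi)+O(\epsilon^2),\qquad G(\xi+\epsilon,-\xi)=\epsilon v(\xi)+O(\epsilon^2).
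\end{equation}
So $T$ has at most simple poles on the lines $ab(a+b)=0$. It is regular along $a=0$ if $f=0$, and along $a+b=0$ if $q=0$.

\begin{theorem}
$1.$ $J$ vanishes on the surface $E=0$.

$2.$ $fq=0$, and $\alpha(\eta,\zeta)=q(\eta)\tau(\zeta)$. Here $\tau(\zeta)=T(0,\zeta)+T(0,-\zeta)$ if $q\ne0$, and $\tau=0$ if $q=0$.

$3.$ One of the following holds.

\textnormal{(A)} $ab(a+b)\,T$ is a polynomial.

\textnormal{(B)} $n$ is prime to $3$, and there is a constant $\kappa$ such that, with
\[
\Xi=a^2+ab+b^2-\kappa,
\]
the function $ab(a+b)\,\Xi\,T$ is a polynomial not divisible by $\Xi$.
\end{theorem}

\pf
Write $G_{ij}=G(\xi_i,\xi_j)$, $T_{ij}=T(\xi_i,\xi_j)$ and $s=\xi_i+\xi_j$. On $e_4=0$ we have $G_{ij}=-G_{kl}$. Where this is nonzero, \eqref{three} gives
\begin{equation}\label{sub}
\begin{split}
K[\xi_i,\xi_j]\,\rho[s,\xi_k,\xi_l]=T_{ij}\big(&h(s)K[\xi_k,\xi_l]+h(\xi_l)K[s,\xi_k]\\
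&+h(\xi_k)K[s,\xi_l]+\mu K[s,\xi_k,\xi_l]\big).
\end{split}
\end{equation}
The terms containing $h(s)$ cancel between complementary pairs of indices.

\medskip
1. There is nothing to prove for $n=3$. For $n\geq5$, no $G_{ij}$ is divisible by $E$, because $G_{ij}^\circ$ is a product of linear forms. Substituting \eqref{sub} for all six pairs gives
\begin{equation}\label{onE}
\Omega=\sum_lh(\xi_l)J(\xi_i,\xi_j,\xi_k)+\mu Y\qquad\mbox{on }E=0,
\end{equation}
where $Y=K[\xi_1,\dots,\xi_4]+\sum_{i<j}T_{ij}K[\xi_i+\xi_j,\xi_k,\xi_l]$. Since $\Omega=0$ there, multiplication by $G_{12}G_{13}G_{23}$ yields a polynomial relation
\[
\sum_{l=1}^4h(\xi_l)N_l+\mu N_0=0\mod E,\qquad \deg N_l\leq6n,\quad\deg N_0\leq7n .
\]
Suppose $J$ does not vanish on $E=0$. Choose $N_1,\dots,N_4$ of least degree modulo $E$, and let $d$ be the largest of their degrees. Since $M>7n$, their parts $N_l'$ of degree $d$ satisfy $\sum\xi_l^MN_l'=0$ modulo $E^\circ$. We have $3(d+n-3)+2\leq21n-7<M$. By Lemma 2 each $N_l'$ is divisible by $E^\circ$, contrary to the choice of the $N_l$.

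\medskip
2. On the plane $(\eta,-\eta,\zeta,-\zeta)$, use \eqref{sub} for the four pairs $(\pm\eta,\pm\zeta)$. With $\theta(\zeta)=\rho[0,\zeta,-\zeta]$, we get
\begin{equation}\label{plane}
\Omega=h(\zeta)\alpha(\eta,\zeta)+q(\eta)\theta(\zeta)+h(\eta)\alpha(\zeta,\eta)+q(\zeta)\theta(\eta)+\mu Y',
\end{equation}
where $Y'$ is $Y$ with the other two pairs omitted. Regard all terms as rational functions of $\zeta$. Since $T(\pm\eta,\pm\zeta)$ has degree at most $1$, the last three terms have degree at most $2n+1$. As $\Omega=0$,
\begin{equation}\label{deg}
\deg_\zeta\big(h(\zeta)\alpha(\eta,\zeta)+q(\eta)\theta(\zeta)\big)\leq2n+1 .
\end{equation}
The denominator of $\alpha$ has degree less than $2n$ in $\zeta$.

Suppose $q\ne0$. By \eqref{deg}, the function $q(\eta')\alpha(\eta,\zeta)-q(\eta)\alpha(\eta',\zeta)$ has degree at most $2n+1-M<-4n$ in $\zeta$, so it is zero. Thus $\alpha/q(\eta)$ is independent of $\eta$, and $\alpha$ has no pole along $\zeta=\eta$. By \eqref{soft}, its residue there is
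\[
\frac{q(\eta)\big(f(\eta)-f(-\eta)\big)}{v(\eta)}=\frac{2q(\eta)f(\eta)}{v(\eta)} .
\]
Therefore $f=0$. Since $\mu=0$, \eqref{three} says that $\rho[\xi_1,\xi_2,\xi_3]=-\sum h(\xi_i)T_{jk}$. Let $\xi_1\to0$. As $h(\xi_1)=O(\xi_1^2)$, we obtain
\begin{equation}\label{theta}
q(\eta)\theta(\zeta)=-q(\eta)h(\zeta)\tau(\zeta).
\end{equation}
This also holds, trivially, if $q=0$. In both cases \eqref{deg} now shows that $\alpha-q(\eta)\tau(\zeta)$ has degree at most $2n+1-M$ in $\zeta$. Its denominator has degree less than $3n$, so it vanishes.

\medskip
3. Let $\Gamma$ be the union of the polar curves of $T$ other than the three lines $ab(a+b)=0$. If $\Gamma$ is empty we have (A), so assume it is not. Let $Z$ be the set of values of $a/(a+b)$ at the points at infinity of $\Gamma$. By Lemma 1, $Z$ is a finite subset of $\C\setminus\{0,1\}$. It is invariant under $z\mapsto1-z$. Put $\sigma=e^{i\pi/3}$.

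Given $z,w\in Z$, choose corresponding branches of $\Gamma$ at infinity. For large $t$ they provide points
\[
(s,c)\in\Gamma,\quad s+c=t,\quad s\sim wt;\qquad (a,b)\in\Gamma,\quad a+b=s,\quad a\sim zs .
\]
The point $P=(a,b,c)$ lies on $e_4=0$, because $G(a,b,c)=G(a,b)+G(s,c)$. We make two observations.

(i) If both branches lie on simple components of $G=0$, then $K[a,b]K[s,c]\ne0$ at $P$. So $J_{ab}$ tends to infinity at $P$.

(ii) On $e_4=0$ we have $J_{bc}=-K[b,c]\,T(b+c,a)$. Since $a\sim zwt$, this expression is regular at $P$ if $zw\notin Z\cup\{1\}$. In that case also $b+c\ne0$. The same holds for $J_{ac}$ and $a+c$ if $(1-z)w\notin Z\cup\{1\}$.

Let $z,w\in Z\setminus\{\sigma,\bar\sigma\}$. Then (i) applies by Lemma 1. If both conditions in (ii) held, $P$ would lie on $E=0$, and $J$ would be unbounded on this surface, contrary to part 1. Hence
\begin{equation}\label{closed}
zw\in Z\cup\{1\}\quad\mbox{or}\quad(1-z)w\in Z\cup\{1\}.
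\end{equation}
For $z\in Z$ the two largest of $|z|$, $|1-z|$, $1$ are equal. If the largest modulus in $Z$ exceeded $1$, taking $z=w$ of this modulus would contradict \eqref{closed}. Suppose next that the least modulus is $|z|<1$. Each $w\in Z$ with $|w|=|z|$ satisfies $|1-w|=1$, so there are at most two such $w$. By \eqref{closed} they are permuted by multiplication by $1-z$. Then $(1-z)^2=1$, which is impossible. Thus $|z|=|1-z|=1$ on $Z$. That is, $Z=\{\sigma,\bar\sigma\}$, and $n$ is prime to $3$.

Now take $z=w=\sigma$, so that $P\sim(\sigma^2,1,-\sigma^2)\,t$. Then (ii) applies to $J_{bc}$. The only possible polar divisor of $J_{ac}=K[a+c,b]\,T(a,c)$ through $P$ is $a+c=0$, and the residue there is $f(b)q(a)/v(a)=0$. So $J_{ac}$ is regular at $P$. By part 1,
\begin{equation}\label{notE}
\mbox{if }J_{ab}\mbox{ tends to infinity at }P,\mbox{ then }E(P)\ne0 .
\end{equation}

Suppose first that $G(a,b)$ is squarefree. By (i) and \eqref{notE}, $P$ lies on one of the three planes in $e_4=0$, which can only be $a+c=0$. So $(s,c)$ determines $a$. Consequently the line $a+b=s$ meets $\Gamma$ in just one point with $a\sim\sigma s$, and by symmetry in just one with $a\sim\bar\sigma s$. Hence $\Gamma$ is a conic
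\[
a^2+ab+b^2+\kappa_1(a+b)=\kappa .
\]
It contains both $(a,b)$ and $(s,c)=(a+b,-a)$, so $\kappa_1=0$. This is (B).

Suppose finally that $G(a,b)$ has multiple factors. Their product is invariant, up to sign, under $(a,b)\mapsto(b,a)$ and $(a,b)\mapsto(-a,-b)$. By Lemma 1 it has the form $\Xi$, it occurs exactly twice in $G$, and $\Gamma=\{\Xi=0\}$. We must exclude a double pole of $T$. If there is one, then $K[a,b]$ is generically nonzero on each component of $\Gamma$, by symmetry. So $J_{ab}$ tends to infinity at $P=(a,b,-a)$. But $G(a,b)+G(a+b,c)$ vanishes to second order at $P$, and $P$ lies on only one of the three planes. Hence $E(P)=0$, contrary to \eqref{notE}.
\done

\section{Symmetries}

For an odd polynomial $\tilde\omega$, define $\tilde G$, $\tilde e_k$ and $\tilde v$ as for $\omega$.

\begin{theorem}
Let $\tilde\omega$ be an odd polynomial of degree $l\geq3$ such that $\tilde G\,T$ is a polynomial. Then $K$ has a symmetry $Q\in\A$ of order $l$ with $Q[\xi]=\tilde\omega(\xi)$ and $Q[a,b]=\tilde G\,T$. Such $\tilde\omega$ exist for every odd $l$ in case \textnormal{(A)}, and for every $l$ prime to $6$ in case \textnormal{(B)}.
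\end{theorem}

\pf
In case (A) every odd $\tilde\omega$ will do. In case (B) put
\[
\lambda(\xi)=\xi^3-\kappa\xi .
\]
A point of $\Pi_3$ lies on $\Xi=0$ iff $\xi_1,\xi_2,\xi_3$ are the three roots of an equation $\lambda(\xi)=\mbox{const}$. Then $\sum\xi_i^5=\frac53\kappa\sum\xi_i^3$. So we may take $\tilde\omega=\xi\lambda^{2j}$ or $\tilde\omega=(\xi^5-\frac53\kappa\xi^3)\lambda^{2j}$.

We construct $Q$ degree by degree. Suppose $Q$ is a polynomial of degree less than $k$ and order at most $l$, and
\[
P=[K,Q]=O(k).
\]
The terms in $u_{n+l}$ cancel, so $P$ has order at most $p=n+l-1$. If $G$ divides $P[\xi_1,\dots,\xi_k]$, we add to $Q$ the term with symbol $-P[\xi]/G$. This term has order at most $l$, since $G$ has degree $n-1$ in each variable. By \eqref{lead} the new bracket is $O(k+1)$. So only the divisibility has to be proved.

\medskip
(a) $k=2,3$. For $k=2$, \eqref{chain} gives $Q[a,b]=\tilde G\,T$. For $k=3$ it gives
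\[
-P[a,b,c]=\tilde G(a,b,c)\,J(a,b,c)-G(a,b,c)\sum_{\rm cyclic}Q[a+b,c]\,T(a,b).
\]
This vanishes on $E=0$ by Theorem 1. Since $fq=0$ and $Q[0,c]=f(c)\tilde v(c)/v(c)$, both $J$ and the sum are regular along $a+b=0$, where $G$ and $\tilde G$ vanish. So $P[a,b,c]$ vanishes on every component of the squarefree polynomial $G(a,b,c)$.

\medskip
(b) $k\geq4$, for the first symmetry. Here we take $l=5$ if $n\ne5$, and $l=7$ if $n=5$. In both cases
\begin{equation}\label{bound}
M\geq26n>3(3p+n)+2 .
\end{equation}
Put $R=\partial_Q\rho$. We have $R\equiv O(3)$, because $\tilde\omega$ is odd and $\mu Q[\xi,-\xi]=\mu q\tilde v/v=0$. Also $\partial_KR=\partial_P\rho$ modulo $D\A$. By \eqref{lead}, $R\equiv O(k)$ and
\begin{equation}\label{R}
R[\xi_1,\dots,\xi_k]=\mu P[\xi_1,\dots,\xi_k]/e_k\qquad\mbox{on }\Pi_k .
\end{equation}
In the next degree, use variables $\xi_0,\dots,\xi_k$ on $\Pi_{k+1}$, and put $e=e_{k+1}$. Let $P_i$ be the $k$th symbol of $P$ in the variables other than $\xi_i$. Then \eqref{chain} gives
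\begin{equation}\label{rel}
\sum_{i=0}^kh(\xi_i)P_i+\mu P[\xi_0,\dots,\xi_k]-\sum_{i<j}K[\xi_i,\xi_j]\,R[\xi_i+\xi_j,\dots]=0\mod e .
\end{equation}
We must show that $e$ divides $P_0$.

Take $\mathbf{x}=(\xi_1,\xi_2)$ and $y=(\xi_3,\dots,\xi_k)$ as coordinates, so that only $\xi_0,\xi_1,\xi_2$ depend on $\mathbf{x}$. Each $P_i$, and also $P[\xi_0,\dots,\xi_k]$, has degree at most $3p$ in $\mathbf{x}$. The same holds for the terms of the last sum, by \eqref{R}. Indeed, if $j\geq3$, three arguments of $R$ depend on $\mathbf{x}$, the denominator has degree $n$, and $K[\xi_i,\xi_j]$ has degree at most $n$. If $j\leq2$, two arguments depend on $\mathbf{x}$ and the denominator has degree $n-1$, so the term has degree at most $2n+2p-(n-1)\leq3p$.

Order monomials by total degree, and then lexicographically with $\xi_1>\xi_2>\cdots$. The leading monomial of $e$ is $\xi_1^{n-1}\xi_2$. Taking remainders on division by $e$ therefore increases neither the total degree nor the degree in $\mathbf{x}$. Let $N_0,N_1,N_2$ be the remainders of $P_0,P_1,P_2$, and let $N_3$ be the remainder of the sum of all the other terms in \eqref{rel}. All four have degree at most $3p$ in $\mathbf{x}$.

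Suppose $N_0\ne0$, and let $d$ be the largest total degree of $N_0,N_1,N_2$. Since $N_3$ is also the remainder of $-\sum_{i\leq2}h(\xi_i)N_i$, it has total degree at most $M+d$. Normalize $h$ to be monic. The part of degree $M+d$ of our relation is
\[
\xi_0^MN_0'+\xi_1^MN_1'+\xi_2^MN_2'+N_3'=0\mod e^\circ ,
\]
where $N_i'$ is a homogeneous part of $N_i$, and $N_0',N_1',N_2'$ are not all zero. Fix a general $y$, and homogenize the $N_i'$ to degree $3p$ in $\mathbf{x}$. Apply Lemma 2 to $C_y$, with the lines $\xi_0=0$, $\xi_1=0$, $\xi_2=0$ and the line at infinity. Its hypotheses hold by Lemma 1 and \eqref{bound}. So each $N_i'(\mathbf{x},y)$ is divisible by $e^\circ(\mathbf{x},y)$. But none of its monomials is divisible by $\xi_1^{n-1}\xi_2$, so it is zero. As $y$ is general, this is a contradiction.

We thus obtain a symmetry $Q_0$, of order $5$ or $7$ and different from $n$.

\medskip
(c) $k\geq4$, for the other symmetries. This step is the argument of [SW]. The bracket $U=[Q_0,Q]$ has no linear term, and $[K,U]=[Q_0,P]$. By \eqref{lead}, $U=O(k)$ and
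\[
G\cdot U[\xi_1,\dots,\xi_k]=G_0\cdot P[\xi_1,\dots,\xi_k],
\]
where $G_0$ is the polynomial $G$ of $Q_0$. By Lemma 1, $G$ and $G_0$ are irreducible of different degrees. Hence $G$ divides $P[\xi_1,\dots,\xi_k]$.
\done

Note that $\partial_{Q_0}\rho\equiv O(3)$ is conserved by $K$, and so lies in $D\A$ by \eqref{lead}. Thus $\rho$ is also a conservation law of $u_t=Q_0$.

\section{Conservation laws}

\subsection{Construction}

\begin{definition}
An even polynomial $g$ with $g(0)=0$ is admissible if
\[
g(\xi_1)T(\xi_2,\xi_3)+g(\xi_2)T(\xi_1,\xi_3)+g(\xi_3)T(\xi_1,\xi_2)
\]
is a polynomial on $\Pi_3$.
\end{definition}
Since $f$ is odd and $g(0)=0$, this sum never has a pole along $\xi_1\xi_2\xi_3=0$. So in case (A) every even $g$ with $g(0)=0$ is admissible.

\begin{proposition}
For every admissible $g$ of degree $2m>n$, there is a conservation law $\rho'\in\A$ of order $m$ with $\rho'[0]=0$ and $\rho'[\xi,-\xi]=g(\xi)$.
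\end{proposition}

\pf
Start with the quadratic density given by $g$. Suppose $k\geq3$, $\rho'$ is a polynomial of degree less than $k$, its characteristic $\gamma'$ has order $2m$, and $P=\partial_K\rho'\equiv O(k)$. If $e_k$ divides $P[\xi]$ on $\Pi_k$, we add a term whose symbol on $\Pi_k$ is $-P[\xi]/e_k$. In \eqref{adj} the terms in $u_{2m+n}$ cancel, because $n$ is odd and $2m>n$. So $\delta P/\delta u$ has order at most $2m+n-1$, and the new term of $\gamma'$ has order at most $2m$. Again only divisibility has to be proved.

For $k=3$ it is the admissibility of $g$. For $k=4$ we have $P[\xi]=\Omega$, formed with $\rho'$. The derivations of \eqref{onE} and \eqref{plane} used only \eqref{three}. That of \eqref{theta} used in addition $fq=0$ and $\mu=h(0)=0$. All three formulas therefore hold for $\rho'$. By Theorem 1, $\Omega$ vanishes on $E=0$ and on the three planes, so $e_4$ divides it.

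For $k\geq5$ put $R=\partial_{Q_0}\rho'$. Then $R\equiv O(3)$ and $\partial_KR=\partial_{Q_0}P$. By \eqref{lead}, $e_kR[\xi]=\tilde e_kP[\xi]$ on $\Pi_k$, where $\tilde e_k$ belongs to $Q_0$. These two factors are coprime by Lemma 1.

In the limit $\gamma'$ is a series in $u_0,\dots,u_{2m}$, and $\int_0^1u_0\,\gamma'(su)\,ds$ is the required density.
\done

\begin{proposition}
In case \textnormal{(B)} there is a class $m_0$ modulo $3$ with the following property. Let $m\geq13n$. If $m\not\equiv m_0$, there is an admissible $g$ of degree $2m$. If $m\equiv m_0$, there is no conservation law of order $m$.
\end{proposition}

\pf
Modulo $\Xi$ we have $ab=(a+b)^2-\kappa$. So the symmetric polynomial $ab(a+b)\,\Xi\,T$ is congruent to $\varphi(-a-b)$, where $\varphi\ne0$ and $\deg\varphi\leq n+5$. For a polynomial $g$ put
\[
t_g(\lambda)=\sum g(\xi_i)\varphi(\xi_i),
\]
summed over the roots of $\xi^3-\kappa\xi=\lambda$. An even $g$ with $g(0)=0$ is admissible iff $t_g=0$. We count $\lambda$ with degree $3$. Then $\deg t_g\leq\deg g+\deg\varphi$, with equality when the right side is divisible by $3$. Define $m_0$ by $2m_0+\deg\varphi\equiv0 \pmod 3$.

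For any conservation law, multiply \eqref{three} by $ab(a+b)\,\Xi/e_3$. The last term becomes a polynomial, since the others do, and its degree is at most $3n$. Restriction to $\Xi=0$ gives $\deg t_h\leq3n$. Together with Proposition 1, this excludes the orders $m\equiv m_0$ with $m\geq13n$.

For existence, we first show that
\begin{equation}\label{phi}
\varphi(\xi_1)\varphi(-\xi_2)=\varphi(-\xi_1)\varphi(\xi_2)\qquad\mbox{on }\Xi=0 .
\end{equation}
We may assume $n=5$. Otherwise replace $K$ by $Q_0$, which has order five, conserves $\rho$, and has the same function $T$. Then $G=-5ab(a+b)\,\Xi$, and $K[a,b]=-5\varphi(-a-b)$ on the conic. By Theorem 1, $\alpha$ has no pole along $\Xi(\eta,\zeta)=0$. The terms of $\alpha$ that can have such a pole add up to
\[
\frac{K[\eta,\zeta]\,K[\eta+\zeta,-\eta]-K[-\eta,-\zeta]\,K[-\eta-\zeta,\eta]}{G(\eta,\zeta)} .
\]
All four pairs of arguments lie on the conic when $(\eta,\zeta)$ does. The vanishing of the numerator is \eqref{phi}, with $\xi_1=\zeta$ and $\xi_2=-\eta-\zeta$.

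By \eqref{phi}, $\varphi(-\xi_i)/\varphi(\xi_i)$ is a function $\chi(\lambda)$ independent of $i$. For even $g$ it follows that $t_g(-\lambda)=\chi(\lambda)t_g(\lambda)$. So the quotient of two nonzero $t_g$ is even in $\lambda$.

The even polynomials vanishing at $0$ form a free $\C[\lambda^2]$ module with basis $\xi^2,\xi^4,\xi^6$. The map $g\mapsto t_g$ is linear over this ring. Its image is nonzero, and by the above it is free of rank one, say with generator $t$. Write $t_{\xi^{2j}}=r_j(\lambda^2)\,t$, where $\deg r_j\leq n+11$. Among the admissible polynomials $r_i\xi^{2j}-r_j\xi^{2i}$, two are independent over $\C[\lambda^2]$, and they have degree at most $n+17$. By cancelling leading terms we can make their degrees different modulo $6$. Neither degree is $2m_0$ modulo $6$. Multiplication by powers of $\lambda^2$ now gives all the required degrees.
\done

\subsection{Convergence}

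We use Poincar\'e's majorant argument, applied to solutions built from real exponentials.

\begin{proposition}
Suppose $K$ is convergent. Then the symmetries of Theorem 2 and the characteristics of Proposition 2 are convergent.
\end{proposition}

\pf
Let $F$ be one of these series, of order less than $r$. It vanishes at the origin and satisfies $\partial_KF=\mathcal{L}F$, where $\mathcal{L}=K_*$ or $\mathcal{L}=-K_*^\dagger$. In both cases $\mathcal{L}$ has convergent coefficients and reduces to $\omega(D)$ at the origin.

Choose distinct $\nu_1,\dots,\nu_r\in[L,\frac{11}{10}L]$. For large $L$, and every multi-index $I$ with $|I|\geq2$,
\begin{equation}\label{div}
\Big|\sum I_j\omega(\nu_j)-\omega(I\cdot\nu)\Big|\geq\tfrac12(I\cdot\nu)^n,
\end{equation}
because each $\nu_j$ is at most $\frac{11}{20}I\cdot\nu$. On $\C[[z_1,\dots,z_r]]$ consider the commuting derivations
\[
\mathcal{D}=\sum\nu_jz_j\frac{\partial}{\partial z_j},\qquad
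\mathcal{T}=\sum\omega(\nu_j)z_j\frac{\partial}{\partial z_j}.
\]
Let $V$ be a formal solution, with $V(0)=0$, of an equation
\begin{equation}\label{maj}
(\mathcal{T}-\omega(\mathcal{D}))V=\Phi(z,V,\mathcal{D}V,\dots,\mathcal{D}^nV),
\end{equation}
where $\Phi$ is convergent and has no constant or linear terms. Put $\hat V=\sum|V_I|(I\cdot\nu)^nz^I$, and let $\hat\Phi$ be $\Phi$ with its coefficients replaced by their moduli. By \eqref{div}, $\hat V$ is majorized by $C\sum z_j+2\hat\Phi(z,\hat V,\dots,\hat V)$ for some $C$. By induction on the degree, $\hat V$ is majorized by the solution of the corresponding implicit equation, which is analytic. So $V$ converges.

By \eqref{div}, the equation $\mathcal{T}U=K(U,\dots,\mathcal{D}^nU)$ has a formal solution $U=\sum z_j+\cdots$. This equation has the form \eqref{maj}, so $U$ converges. Then $V=F(U,\dots,\mathcal{D}^{r-1}U)$ also satisfies an equation \eqref{maj}, and converges. Finally, $z\mapsto(U,\dots,\mathcal{D}^{r-1}U)$ is locally biholomorphic, since its Jacobian at $0$ is a Vandermonde determinant. Hence $F$ converges.
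\done

\subsection{The sequence of conservation laws}

Let $\mathsf{C}_m$ be the space of analytic conservation laws of order at most $m$, and put $\mathcal{C}_m=\mathsf{C}_m/\mathsf{C}_{m-1}$.

\begin{theorem}
Suppose the analytic equation \eqref{eq} has a conservation law of order at least $13n$. Then $n$ is odd, and one of the following holds.

\textnormal{(A)} $\dim\mathcal{C}_m=1$ for every $m>(n+1)/2$. The equation has symmetries of all odd orders.

\textnormal{(B)} $n$ is prime to $6$. There is a class $m_0$ modulo $3$ such that, for $m\geq13n$,
\[
\dim\mathcal{C}_m=1\ \mbox{ if }m\not\equiv m_0,\qquad\dim\mathcal{C}_m=0\ \mbox{ if }m\equiv m_0 .
\]
The equation has symmetries of all orders prime to $6$.
\end{theorem}

\begin{corollary}
If \eqref{eq} has only finitely many independent conservation laws, then all have order less than $13n$, and their number is at most $13n+1$.
\end{corollary}

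\noindent\emph{Proof of the Theorem}

Let $2m>n+1$. By Proposition 1, the coefficient of $\xi^{2m}$ in $h$ embeds $\mathcal{C}_m$ in $\C$. The two cases are those of Theorem 1. The symmetries are given by Theorem 2, together with $u_1$, and the statements on conservation laws follow from Propositions 2 and 3. All the series constructed converge by Proposition 4.
\done

For the corollary, note that by \eqref{lead} a conservation law is determined by $\mu$ and the even polynomial $h$, whose degree is less than $26n$.

\section{Examples}

\subsection{A conservation law of order $n$ is not sufficient}

For odd $n\geq3$, consider
\[
u_t=K=u_n+u_n^4,\qquad\rho=\tfrac12u_n^2+\tfrac15u_n^5 .
\]
Since $\partial_K\rho=KD^nK\in D\A$, this is a conservation law of order $n$. If there were a law of order at least $13n$, there would be a symmetry $Q_0$. It would have no quadratic or cubic terms, and
\[
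G\cdot Q_0[\xi_1,\dots,\xi_4]=24\,G_0\cdot(\xi_1\xi_2\xi_3\xi_4)^n .
\]
This is impossible by Lemma 1. So the equation has only finitely many conservation laws. The least threshold for which one law implies infinitely many therefore lies between $n+1$ and $13n$.

The same argument applies to $u_t=u_3+u_1^4$, which has the densities $u_1^2$ and $\frac12u_2^2-\frac15u_1^5$, of weights $1$ and $3$. Thus, for the conservation laws considered here, two distinct positive weights are not enough when both are small.

\subsection{Third and fifth order equations}

For $n=3$ only case (A) occurs. A third order equation \eqref{eq} with one conservation law of order at least $39$ has exactly one of each weight $5,7,9,\dots$. This applies to the $k_1$ flow of [W] for every translation invariant analytic Finsler structure on the plane. Indeed, for graphs over a straight line the flow has the form $u_t=A(u_1)\,D\big(B(u_1)u_2\big)$ with $A(0)B(0)\ne0$.

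Case (B) occurs for the Sawada--Kotera equation
\[
u_t=u_5+5u_0u_3+5u_1u_2+5u_0^2u_1 .
\]
Here
\[
T=-\frac{a^2+b^2}{ab\,(a^2+ab+b^2)},\qquad\varphi(\xi)=-\xi^3,
\]
so the missing orders are the multiples of three, as is well known.

\vspace{2pc}
\noindent \textbf{\Large{References}}

\vspace{1pc}
\noindent [Be] F. Beukers, \emph{On a sequence of polynomials}, J. Pure Appl. Algebra \textbf{117--118} (1997), 97--103.

\medskip
\noindent [Bi] A. H. Bilge, \emph{Towards the classification of scalar nonpolynomial evolution equations: quasilinearity}, Comput. Math. Appl. \textbf{49} (2005), 1837--1848.

\medskip
\noindent [BM] W. D. Brownawell and D. W. Masser, \emph{Vanishing sums in function fields}, Math. Proc. Cambridge Philos. Soc. \textbf{100} (1986), 427--434.

\medskip
\noindent [KH] H. Karapetyan and R. Hambardzumyan, \emph{Irreducibility and locus of complex roots of polynomials related to Fermat's Last Theorem}, arXiv:2510.00020.

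\medskip
\noindent [MNW] A. V. Mikhailov, V. S. Novikov, and J. P. Wang, \emph{Symbolic representation and classification of integrable systems}, arXiv:0712.1972.

\medskip
\noindent [MSS] A. V. Mikhailov, A. B. Shabat, and V. V. Sokolov, \emph{The symmetry approach to classification of integrable equations}, in What is Integrability?, Springer-Verlag, Berlin (1991).

\medskip
\noindent [PS] R. O. Popovych and A. Sergyeyev, \emph{Conservation laws and normal forms of evolution equations}, arXiv:1003.1648.

\medskip
\noindent [SW] J. A. Sanders and J. P. Wang, \emph{On the integrability of homogeneous scalar evolution equations}, J. Differential Equations \textbf{147} (1998), 410--434.

\medskip
\noindent [W] S. H. Wang, \emph{Conservation laws for a class of third order evolutionary differential systems}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4055--4073. The conjectures are cited from the preprint of 1999.

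\medskip
\noindent [ZS] V. E. Zakharov and E. I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D \textbf{29} (1988), 283--320.

\end{document}
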